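\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BE}{\mathbb E}
\newcommand{\BF}{\mathbb F}
\newcommand{\CA}{\mathcal A}
\newcommand{\CL}{\mathcal L}
\newcommand{\CU}{\mathcal U}
\newcommand{\wt}{\widetilde}
\newcommand{\oD}{\overline D}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PF}{PF}

\begin{document}
\title[Non--solvable representations in $p$-covers]{Non virtually solvable homological representations for all surfaces and for $\Out(F_n)$}
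\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be an orientable hyperbolic surface of finite type, possibly closed, and let $p$ be a prime. We show that every non virtually solvable subgroup of $\Mod(\Sigma)$ has a non virtually solvable action on the homology of a characteristic cover whose deck group is a finite $p$-group. This answers a question of Lubotzky for all surfaces. Hadari had answered it for surfaces with boundary. We also determine exactly which subgroups of $\Out(F_n)$ have a non virtually solvable homological representation: those for which the commutator subgroup of every finite index subgroup contains an exponentially growing element.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a connected orientable surface of finite type with $\chi(\Sigma)<0$. It may be closed, and it may have punctures or boundary. Write $\Mod(\Sigma)$ for its mapping class group. The following question is recorded in \cite{Had1}.

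\begin{question}[Lubotzky]\label{lq}
If $\Gamma\le\Mod(\Sigma)$ is not virtually solvable, must $\Gamma$ have non virtually solvable image in some finite dimensional representation of $\Mod(\Sigma)$?
\end{question}

Hadari \cite{Had1} gave a positive answer for compact surfaces with nonempty boundary. He used the action on the homology of a finite cover, whose deck group can be taken solvable if $\Gamma$ contains a pseudo-Anosov element. The closed surface of genus two has a linear mapping class group \cite{BB,Kor}, so the answer is positive there too. To our knowledge the question was open for closed surfaces of higher genus.

We use the same kind of representations. Let $\pi$ be $\pi_1(\Sigma)$ or a free group $F_n$ with $n\ge2$. A characteristic subgroup $K\le\pi$ of finite index gives a \emph{homological representation}
$$\rho_K\colon\Aut(\pi)\to\GL(H_1(K,\BC)).$$
For a subgroup $\Gamma$ of $\Mod(\Sigma)$ or of $\Out(\pi)$, let $\wt\Gamma\le\Aut(\pi)$ consist of all automorphisms representing elements of $\Gamma$, and put $\rho_K(\Gamma)=\rho_K(\wt\Gamma)$. Inner automorphisms act through the finite deck group $\pi/K$. So when $\Sigma$ has boundary, $\rho_K(\Gamma)$ contains the group studied in \cite{Had1} with finite index. For a prime $p$, the \emph{$p$-series} of $\pi$ is
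$$K_0=\pi,\qquad K_{j+1}=K_j^p[K_j,K_j].$$
Each $\pi/K_j$ is a finite $p$-group, every normal subgroup of $p$-power index contains some $K_j$, and $\bigcap_jK_j=1$.

\begin{theorem}\label{theorem1}
Let $\Gamma\le\Mod(\Sigma)$ be a non virtually solvable subgroup, and let $p$ be any prime. Then $\rho_{K_j}(\Gamma)$ is not virtually solvable for all sufficiently large $j$. Moreover, Question \ref{lq} has a positive answer for $\Sigma$.
\end{theorem}

The statement about deck groups is new for surfaces with boundary as well. For free groups the literal analogue is false, and the next theorem lists all the exceptions.

\begin{theorem}\label{theorem2}
Let $\Gamma\le\Out(F_n)$ and let $p$ be any prime. The following are equivalent.
\begin{enumerate}
\item $\rho_{K_j}(\Gamma)$ is not virtually solvable for all sufficiently large $j$.
\item $\rho_K(\Gamma)$ is not virtually solvable for some characteristic subgroup $K\le F_n$ of finite index.
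\item For every finite index subgroup $\Gamma_0\le\Gamma$, the group $[\Gamma_0,\Gamma_0]$ contains an exponentially growing element.
\end{enumerate}
When these hold, $\Gamma$ has non virtually solvable image in a finite dimensional representation of $\Out(F_n)$.
\end{theorem}

For example, for $n\ge3$ the automorphisms $x_3\mapsto x_3w$, with $w\in\langle x_1,x_2\rangle$ and the other generators fixed, form a free subgroup of rank two in $\Out(F_n)$ that fails (3). For $n\geq4$ this subgroup has virtually solvable image in every finite dimensional representation, by the argument of Formanek and Procesi \cite{FP}. We do not know whether the same is true of every subgroup that fails (3).

Hadari's proof rests on his theorem \cite{Had2} that a mapping class of positive entropy has an eigenvalue off the unit circle in some cover. Liu \cite{Liu} proved that theorem for closed surfaces too, but without the control on the deck group that \cite{Had1} needs. Our proof uses neither result. For closed surfaces, Detcherry \cite{Det} showed that nontrivial elements in the derived subgroup of the Johnson kernel have infinite order in quantum representations, and Detcherry and Kalfagianni \cite{DK} applied this to subgroups with nilpotent images. Finally, no homological representation of a closed surface is faithful \cite{Had3}, and the index $j$ in Theorem \ref{theorem1} depends on $\Gamma$.

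\subsection{Random elements in subgroups}
Consider the random walk on a group defined by a finite symmetric generating set containing the identity. A subset is \emph{exponentially small} if, for every such walk, the probability of being in it at time $k$ decays exponentially in $k$. Lubotzky and Meiri \cite{LM} proved that the proper powers are exponentially small in every finitely generated subgroup of $\GL_N(\BC)$ that is not virtually solvable. As in \cite{Had1}, this pulls back along a representation.

\begin{corollary}
Let $\Gamma$ be a finitely generated group which is either as in Theorem \ref{theorem1} or satisfies the conditions of Theorem \ref{theorem2}. Then the set of proper powers is exponentially small in $\Gamma$.
\end{corollary}

\subsection{Sketch of the proof}
Suppose that all the groups $\rho_{K_j}(\Gamma)$ are virtually solvable. Then for any $K=K_j$ there are free subgroups $\Delta$ that act trivially on $H_1(K,\BZ)$. A class $u\in H^1(K,\BZ)$ is a height function on the Cayley graph of $K$. We let $\oD_u(w)$ be the rate at which iterating $w\in\Delta$ pushes chains upwards, and estimate it in two ways for a random word $w$ of length $k$.

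\begin{enumerate}
\item In Section \ref{upper} we show that $\oD_u(w)=O(\sqrt k)$. We twist the homology of a $p$-cover by $z^u$ and look at the degrees in $z$ of the eigenvalues. For a virtually solvable group these degrees are controlled by a martingale, with a constant independent of the cover. In a suitable cover, a fixed proportion of them are nearly as large as $\oD_u(w)$.
\item In Section \ref{lower} we show that, for well chosen $K$ and $\Delta$, one of finitely many classes $u$ has $\oD_u(w)$ of order $k$. This comes from a ping-pong argument on lines.
\end{enumerate}
Section \ref{final} constructs the ping-pong pairs and completes the proofs.

Several ingredients are borrowed. Specializing Magnus matrices, and using nilpotent covers to stop extremal terms from cancelling, are ideas of Hadari \cite{Had1,Had2}. The martingale estimate is a form of the Markov type inequality for Hilbert space \cite{Ball,NP}. Degrees over Ore fields of group rings were used by Cochran and Harvey \cite{Co,Har}. The ping-pong on lines, and the outline of Section \ref{freesec}, follow Bestvina, Feighn and Handel \cite{BFH}.

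\section{Virtually solvable representations in $p$-covers}\label{upper}

In this section $K$ is a nonabelian free group of finite rank or a closed orientable surface group of genus at least two. Let $x_1,\dots,x_n$ be standard generators, $X$ the Cayley graph, and $[k]\in H_1(K,\BZ)=\BZ^n$ the class of $k\in K$. Let $\Delta$ be a free group of rank two acting on $K$, trivially on $H_1(K,\BZ)$. Write $S$ for a basis of $\Delta$ together with its inverses, $|w|$ for word length, and $\|w\|$ for cyclically reduced length. Let $w_k=s_k\cdots s_1$, where the $s_i\in S$ are independent and uniformly distributed.

The group $C_1(X,\BZ)$ is the free left $\BZ K$-module on the edges from $1$ to $x_1,\dots,x_n$. We write its elements as row vectors. If $K$ is free, let $J(w)\in M_n(\BZ K)$ be the Fox matrix of $w\in\Delta$, whose $i$th row is the chain of the path spelled by $w(x_i)$. If $K$ is a surface group, the Dehn--Nielsen--Baer theorem lets us lift the two basis elements of $\Delta$ to automorphisms of the free group on the $x_i$ that fix the surface relator. We take Fox matrices there and map them to $M_n(\BZ K)$. In both cases
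$$w\cdot\eta=w(\eta)J(w)$$
defines an action of $\Delta$ on $C_1(X,\BZ)$ that commutes with the boundary map. In the surface case it permutes the boundaries of the $2$-cells.

\begin{definition}
If $u$ is a homomorphism from a group to $\BZ$, the \emph{degree} $\deg_u$ of an element of the group ring is the maximum of $u$ on its support. The degree of a vector or matrix is the largest degree of an entry. For $u\in H^1(K,\BZ)$ and $w\in\Delta$ put
$$D_u(w)=\deg_uJ(w),\qquad \oD_u(w)=\lim_{m\to\infty}\tfrac1mD_u(w^m).$$
\end{definition}

The limit exists and is finite, since $D_u$ is subadditive by the chain rule and $D_u(1)=0$. Write $t^+=\max(t,0)$. This section is devoted to the following estimate.

\begin{prop}\label{prop1}
Suppose that $\Delta$ has virtually solvable image in $\GL(H_1(L,\BC))$ for every term $L$ of the $p$-series of $K$. Let $u\in H^1(K,\BZ)$ and $C=\max_{s\in S}D_u(s)$. Then for all $k$,
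$$\BE\big[(\oD_u(w_k)^+)^2\big]\le nC^2k.$$
\end{prop}

\subsection{The Magnus matrix and its specializations}
Fix $u$ and extend it to $E=K\rtimes\Delta$ by $u(\Delta)=0$. Put $A(w)=w^{-1}J(w)\in M_n(\BZ E)$. The chain rule $J(vw)=v(J(w))J(v)$ becomes $A(vw)=A(w)A(v)$, and $\deg_uA(w)=D_u(w)$.

Given $\sigma\colon E\to\GL_d(\BC)$ and a variable $z$, define $\sigma_z(g)=z^{u(g)}\sigma(g)$. Apply $\sigma_z$ to each entry of $A(w)$ and transpose the resulting matrix. This gives a representation
$$R_\sigma\colon\Delta\to\GL_{nd}(\BC[z^{\pm1}]),$$
and the entries of $R_\sigma(w)$ have degree at most $D_u(w)$ in $z$.

\begin{lemma}\label{generic}
Under the hypothesis of Proposition \ref{prop1}, if $\sigma(E)$ is a finite $p$-group then $R_\sigma(\Delta)$ is virtually solvable.
\end{lemma}

\begin{proof}
First specialize $z$ to a root of unity $\zeta$ of $p$-power order. Then $\sigma_\zeta(E)$ is a finite $p$-group, so $\sigma_\zeta$ kills some term $L$ of the $p$-series of $K$. Filter $C_1(L\backslash X,\BC)$ by the span of the boundaries of $2$-cells (zero in the free case) and by the space of cycles. The group $\Delta$ acts on the first and last quotients through finite groups, and the middle quotient is $H_1(L,\BC)$. So its action on $C_1(L\backslash X,\BC)$ is virtually solvable.

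Let $\Delta'$ be the finite index subgroup of elements that lie in $\ker\sigma_\zeta$ and act trivially on $K/L$. An element $w\in\Delta'$ acts on $C_1(L\backslash X,\BC)$ by the image of $J(w)$ in $M_n(\BZ[K/L])$, and $\sigma_\zeta(A(w))=\sigma_\zeta(J(w))$. Hence the specialization of $R_\sigma$ at $\zeta$ has virtually solvable image.

By theorems of Platonov and Zassenhaus \cite[10.11 and 3.7]{Weh}, there is a number $\beta$ such that every virtually solvable subgroup of $\GL_{nd}(\BC)$ has a solvable subgroup whose index and derived length are at most $\beta$. Let $\Delta''$ be the intersection of the finitely many subgroups of index at most $\beta$ in $\Delta$. If $w$ lies in the $\beta$th derived subgroup of $\Delta''$, then $R_\sigma(w)$ is the identity at infinitely many values of $z$. So it is the identity.
\end{proof}

\subsection{The martingale argument}
Extend the degree from $\BC(z)$ to an algebraic closure, so that $-\deg$ is a valuation. The degree of an eigenvalue of a matrix is at most the largest degree of an entry.

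\begin{lemma}\label{martingale}
Let $R\colon\Delta\to\GL_N(\BC(z))$ have virtually solvable image. Suppose that the entries of $R(s)$ have degree at most $C$ for all $s\in S$. Put $Q(w)=\frac1N\sum_\lambda(\deg\lambda)^2$, where $\lambda$ runs over the eigenvalues of $R(w)$ with multiplicity. Then $\BE\,Q(w_k)\le C^2k$.
\end{lemma}

\begin{proof}
Considering $R(w)$ and its inverse shows that $|\deg\lambda|\le C|w|$ for every eigenvalue $\lambda$ of $R(w)$. Now work over the algebraic closure and replace $R$ by the sum of its composition factors, which does not change eigenvalues. By the Lie--Kolchin theorem a normal subgroup $\Delta_0$ of finite index is triangularizable, and by Clifford's theorem it is diagonalizable. Its weight spaces $V_y$, $y\in Y$, are permuted by $\Delta$, and $\nu(y)=\dim V_y/N$ is an invariant probability measure on $Y$. Choose a basis of each $V_y$ and put
$$c(w,y)=\frac{\deg\det(w\colon V_y\to V_{wy})}{\dim V_y}.$$
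This is a cocycle: $c(vw,y)=c(v,wy)+c(w,y)$.

If $wy=y$ then a power of $w$ is scalar on $V_y$, so all the eigenvalues of $w$ on $V_y$ have degree $c(w,y)$. In particular
\begin{equation}\label{loops}
|c(w,y)|\le C|w|\quad\text{whenever }wy=y.
\end{equation}
More generally, on the sum of the $V_y$ over a cycle of $w$ in $Y$, every eigenvalue of $w$ has degree equal to the mean of $c(w,\cdot)$ over that cycle. This mean is the same for each \emph{cohomologous} cocycle $h(w,y)=c(w,y)+\varphi(y)-\varphi(wy)$. By convexity, each such $h$ satisfies
\begin{equation}\label{jensen}
Q(w)\le\sum_y\nu(y)h(w,y)^2.
\end{equation}

Put $\varphi(y)=\sup\{c(w,y')-C|w|:wy'=y\}$. This is finite, because by \eqref{loops} deleting a loop from a path in the Schreier graph of $Y$ does not decrease the quantity in question. For $s\in S$ we have $\varphi(sy)\ge\varphi(y)+c(s,y)-C$. So the corresponding cocycle has $h(s,y)\le C$. Since $h(s^{-1},sy)=-h(s,y)$, it has $|h(s,y)|\le C$.

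Now choose, among all cocycles cohomologous to $c$, one that minimizes $\frac1{|S|}\sum_{s,y}\nu(y)h(s,y)^2$. The minimum is at most $C^2$. Varying $\varphi$ at one point gives $\sum_{s\in S}h(s,y)=0$ for all $y$. Hence, if $y$ has law $\nu$,
$$h(w_k,y)=\sum_{i=1}^kh(s_i,w_{i-1}y)$$
is a martingale whose increments have second moment at most $C^2$. The lemma follows from \eqref{jensen}.
\end{proof}

\subsection{Preventing cancellation}
Let $P$ be a finitely generated torsion free nilpotent group. The ring $\BZ P$ is a Noetherian domain, so it has an Ore division ring of fractions. Also $P$ is residually a finite $p$-group \cite{Gr}.

\begin{lemma}\label{invertible}
For every nonzero $a\in\BZ P$ there is a representation $\sigma\colon P\to\GL_d(\BC)$ such that $\sigma(P)$ is a finite $p$-group and $\sigma(a)$ is invertible.
\end{lemma}

\begin{proof}
Take a central series $P=P_0>\dots>P_r=1$ with infinite cyclic quotients. We prove the claim for $a\in\BZ P_i$ by downward induction on $i$. The case $i=r$ is trivial. Let $t$ generate $P_i$ modulo $P_{i+1}$, and write $a=\sum_la_lt^l$ with $a_l\in\BZ P_{i+1}$. By induction there is a representation $\sigma$ of $P$ that inverts the last nonzero $a_l$. Then $\det\sum_l\sigma(a_lt^l)\zeta^l$ is a nonzero Laurent polynomial in $\zeta$. Choose a root of unity $\zeta$ of $p$-power order at which it does not vanish.

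The torsion free group $P/P_{i+1}$ has a finite $p$-quotient in which the order of $t$ is divisible by that of $\zeta$. Since $t$ is central there, the $\zeta$-eigenspace of $t$ in the regular representation is a nonzero representation $\tau$ of $P$. The matrix $(\sigma\otimes\tau)(a)=\big(\sum_l\sigma(a_lt^l)\zeta^l\big)\otimes I$ is invertible.
\end{proof}

Fix a homomorphism $u\colon P\to\BZ$, write $\deg=\deg_u$, and define $\sigma_z$ as before. As $\BZ P$ is a domain, $\deg(ab)=\deg a+\deg b$.

\begin{lemma}\label{newton}
Let $B\in M_n(\BZ P)$ with $B^n\neq0$, and put $\theta=\deg(B^n)-(n-1)\deg B$. There is a nonzero $a\in\BZ P$ with the following property. If $\sigma\colon P\to\GL_d(\BC)$ inverts $a$, then at least $d$ of the $nd$ eigenvalues of $\sigma_z(B)$ have degree at least $\theta$.
\end{lemma}

\begin{proof}
Put $\beta=\deg B$, so that $\theta\le\beta$. Choose a standard basis row vector $v$ with $\deg(vB^n)=\deg(B^n)$. Let $r\le n$ be least such that $v,vB,\dots,vB^r$ are left linearly dependent over the division ring. Clearing denominators gives
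\begin{equation}\label{recurrence}
\sum_{l=0}^rq_l\,vB^l=0,\qquad q_l\in\BZ P,\quad q_r\ne0.
\end{equation}
Multiply on the right by $B^{n-r}$ and compare degrees. For some $l<r$ we get
\begin{equation}\label{slope}
\deg q_l-\deg q_r\ge\deg(B^n)-(n-r+l)\beta=\theta+(r-l-1)\beta\ge(r-l)\theta.
\end{equation}
The matrix $V$ with rows $v,\dots,vB^{r-1}$ has a right inverse over the division ring. So $VV'=yI_r$ for some matrix $V'$ over $\BZ P$ and some nonzero $y\in\BZ P$. Let $a$ be the product of the top degree parts of $y$ and of the nonzero $q_l$.

Suppose $\sigma(a)$ is invertible. Then $\sigma$ inverts each of these top degree parts, so $\sigma_z(y)$ and $\sigma_z(q_r)$ are invertible over $\BC(z)$. Thus $\sigma_z(V)$ has rank $rd$. By \eqref{recurrence}, its row space is invariant under $\sigma_z(B)$, which acts there by a block companion matrix. Therefore the $rd$ roots of
$$F(T)=\det\sum_{l=0}^r\sigma_z(q_l)T^l$$
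are eigenvalues of $\sigma_z(B)$, counted with multiplicity.

Give $z$ weight $1$ and $T$ a real weight $s<\theta$. For all but finitely many $s$, a single index $l$ maximizes $\deg q_l+ls$, and $l<r$ by \eqref{slope}. Since the top coefficient of $\sigma_z(q_l)$ is invertible, $F$ has a single monomial of largest weight, and its exponent of $T$ is $ld$. By the Newton polygon, $(r-l)d\ge d$ roots of $F$ have degree greater than $s$. Let $s$ tend to $\theta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop1}}
Fix $k$ and $\epsilon>0$. Choose $m$ so large that every $w\in\Delta$ with $|w|\le k$ satisfies
$$D_u(w^{mn})-(n-1)D_u(w^m)\ge m(\oD_u(w)-\epsilon).$$

For $i\ge2$ let $N$ be the quotient of $K/\gamma_iK$ by its torsion subgroup, where $\gamma_iK$ is the lower central series. Let $\overline\Delta$ be the image of $\Delta$ in $\Aut(N)$. Since $\Delta$ acts trivially on $H_1(K,\BZ)$, it acts unipotently on the rational Lie algebra of $N$. So $P=N\rtimes\overline\Delta$ lies in a unipotent algebraic group over $\mathbb Q$, and is finitely generated, torsion free and nilpotent. The map $u$ factors through $P$.

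The group $K$ is residually torsion free nilpotent (see \cite{Bau} for surface groups). Hence for large $i$ the map $E\to P$ is injective on the support of each entry of $A(w^m)$ and of $A(w^{mn})$, for all $|w|\le k$. These matrices then keep their degrees over $\BZ P$.

Apply Lemma \ref{newton} to the image of each $A(w^m)$ with $|w|\le k$. Apply Lemma \ref{invertible} to the product of the resulting elements $a$. We obtain a single $\sigma\colon E\to\GL_d(\BC)$, with image a finite $p$-group, such that for all $|w|\le k$ at least $d$ of the $nd$ eigenvalues of $R_\sigma(w)^m$ have degree at least $m(\oD_u(w)-\epsilon)$. Thus, for the representation $R_\sigma$,
$$Q(w)\ge\tfrac1n\big((\oD_u(w)-\epsilon)^+\big)^2.$$
Lemmas \ref{generic} and \ref{martingale} give $\BE\,Q(w_k)\le C^2k$. Let $\epsilon$ tend to $0$. \qed

\section{Finding large degrees using ping-pong}\label{lower}

Let $\pi$ be as in the introduction. A \emph{line} is an unordered pair of distinct points of the Gromov boundary $\partial\pi$. The group $\Aut(\pi)$ acts on the space of lines, and the inner automorphism $\iota(x)$ acts as translation by $x$. We use the standard fact that the axes of the elements of a nontrivial normal subgroup of $\pi$ are dense in this space.

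An automorphism $\alpha$ \emph{contracts to} a line $\ell$ if $\ell$ has a neighborhood $W$ such that every neighborhood of $\ell$ contains $\alpha^N(W)$ for all large $N$. The \emph{basin} of $\alpha$ is then the set of lines whose forward iterates converge to $\ell$. It is open and $\alpha$-invariant, and the convergence on it is locally uniform.

\begin{definition}\label{pp}
Elements $f,g\in\Out(\pi)$ form a \emph{ping-pong pair} if each letter $s\in\{f,f^{-1},g,g^{-1}\}$ is represented by an automorphism $\alpha_s$ that contracts to a line $\ell_s$, in such a way that:
\begin{enumerate}
\item[(i)] for $t\ne s^{-1}$, some translate of $\ell_t$ lies in the basin of $\alpha_s$;
\item[(ii)] $b\ell_f$ lies in the basin of $\alpha_f$ for some $b\in\pi\setminus\{1\}$.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop2}
Suppose that $\Gamma\le\Out(\pi)$ contains a ping-pong pair and that every $\rho_{K_j}(\Gamma)$ is virtually solvable. Then there are a term $K=K_j$, a free group $\Delta$ of rank two with a homomorphism to $\wt\Gamma$, a finite set $\CU\subset H^1(K,\BZ)$ and $c>0$ such that $\Delta$ acts trivially on $H_1(K,\BZ)$ and
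$$\max_{u\in\CU}\oD_u(w)\ge c\|w\|\qquad\text{for all }w\in\Delta.$$
\end{prop}

\subsection{Barriers}
Let $K$ and $X$ be as in Section \ref{upper}, and give $H_1(K,\BZ)=\BZ^n$ the supremum norm.

\begin{lemma}\label{barrier}
Every line of $K$ has a neighborhood $U$ and a constant $C_0$ with the following property. A bi-infinite edge path in $X$ whose ends converge to the two points of a line in $U$ contains a vertex $k$ such that $[k]$ has norm at most $C_0$.
\end{lemma}

\begin{proof}
If $K$ is free, let $U$ consist of the lines through a fixed vertex of the given line. Otherwise $X$ embeds in the hyperbolic plane as the $1$-skeleton of a tiling. Choose $y\in[K,K]$ whose axis crosses the given line, and let $U$ consist of the lines that cross this axis. Concatenate the $\langle y\rangle$-translates of an edge path from $1$ to $y$. This path joins the ends of the axis, and its vertices have bounded classes in $H_1(K,\BZ)$. By planarity it shares a vertex with every path as in the statement.
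\end{proof}

\subsection{The translates visited by a line}
Take a ping-pong pair, and for $t\neq s^{-1}$ choose $a_{st}\in\pi$ with $a_{st}\ell_t$ in the basin of $\alpha_s$. For large $M$ and all $t\ne f^{-1}$, the line $b\,\alpha_f^M(a_{ft}\ell_t)$ is in the basin of $\alpha_f$, by (ii). After replacing $b$ by $\alpha_f^{-M}(b)$, both $a_{ft}\ell_t$ and $ba_{ft}\ell_t$ lie in that basin.

Let $j$ be the index with $b\in K_j\setminus K_{j+1}$, and set $K=K_j$. Both subgroups are characteristic. So every image of $b$ under $\Aut(\pi)$ lies in $K$ and has nonzero class in $H_1(K,\BZ)$.

Identify $\partial K$ with $\partial\pi$, and fix a finite set $\mathcal R$ of coset representatives for $K$ in $\pi$. Choose open neighborhoods $U_s$ of $\ell_s$ so small that each $rU_s$, $r\in\mathcal R$, is as in Lemma \ref{barrier}, with a common constant $C_0$. If they are small enough, then for some large $N$ the automorphisms $\phi_s=\alpha_s^N$ satisfy
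\begin{equation}\label{table}
\phi_s(a_{st}U_t)\subset U_s\quad(t\ne s^{-1}),\qquad\phi_f(ba_{ft}U_t)\subset U_f\quad(t\ne f^{-1}).
\end{equation}
Let the abstract free group $\BF$ on the letters $f,g$ act on $\pi$ through $\phi_f$ and $\phi_g$. For $w\in\BF$, let $m(w)$ be the number of letters equal to $f$ in its reduced word.

\begin{lemma}\label{translates}
Let $w=t_h\cdots t_1\in\BF$ be a nonempty reduced word, $m=m(w)$, and $\ell\in U_{t_1}$. There are $r\in\mathcal R$ and $v_0,\dots,v_m\in H_1(K,\BZ)$, with $v_1,\dots,v_m$ nonzero, such that for each $\epsilon\in\{0,1\}^m$ some $k_\epsilon\in K$ satisfies
$$w(\ell)\in k_\epsilon rU_{t_h},\qquad[k_\epsilon]=v_0+\sum_{i=1}^m\epsilon_iv_i.$$
\end{lemma}

\begin{proof}
Index $\epsilon$ by the positions with $t_i=f$, and put $\epsilon_i=0$ at the other positions. With $t_0=t_1$, define
$$\Phi_\epsilon=\phi_{t_h}\,\iota(b^{\epsilon_h}a_{t_ht_{h-1}})\cdots\phi_{t_1}\,\iota(b^{\epsilon_1}a_{t_1t_0}).$$
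By \eqref{table}, $\Phi_\epsilon(\ell)\in U_{t_h}$. Moving the factors $\iota(b^{\epsilon_i})$ to the left gives $\Phi_\epsilon=\iota(y_\epsilon)\Phi_0$. Here $y_\epsilon=b_h^{\epsilon_h}\cdots b_1^{\epsilon_1}$, where each $b_i$ is an automorphic image of $b$ that does not depend on $\epsilon$.

The automorphisms $w$ and $\Phi_0$ have the same outer class, so $w=\iota(x)\Phi_0$ for some $x\in\pi$. Thus $w(\ell)\in xy_\epsilon^{-1}U_{t_h}$. Write $x=x'r$ with $x'\in K$ and $r\in\mathcal R$, and put $k_\epsilon=xy_\epsilon^{-1}x^{-1}x'$. Then $[k_\epsilon]=[x']-\sum_i\epsilon_i[xb_ix^{-1}]$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{prop2}}
The image of $\BF$ in $\GL(H_1(K,\BZ))$ is virtually solvable, so the kernel is a nonabelian free group. Choose a subgroup $\Delta$ of rank two in the commutator subgroup of this kernel.

We first claim that $m(w)\ge c_1|w|-1$ on $\Delta$ for some $c_1>0$. Since $\Delta\le[\BF,\BF]$, it contains no conjugate of a nontrivial power of $g$. So its finite Stallings graph has no cycle labelled by a power of $g$, and the powers of $g$ that occur in reduced words of elements of $\Delta$ are bounded. The letters $f$ and $f^{-1}$ occur equally often in these words. The claim follows, because $\Delta$ is undistorted in $\BF$.

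Let $\CU$ consist of the $n$ coordinate functions on $H_1(K,\BZ)$ and their negatives. For each letter $t$, fix $y_t\in[K,K]$ with axis in $U_t$, and let $\eta_t$ be the chain of an edge path from $1$ to $y_t$. Below, $C_1$ and $C_2$ are constants independent of $w$.

Let $1\neq w\in\Delta$ have reduced word $t_h\cdots t_1$ in $\BF$. Put $y=y_{t_1}$, let $\ell$ be its axis, and let $u\in\CU$. The chain $w\cdot\eta_{t_1}$ has boundary $w(y)-1$, so its support contains an edge path from $1$ to $w(y)$. Since $w$ preserves $u$, this chain has degree at most $D_u(w)+\deg_u\eta_{t_1}$. Therefore $u\le D_u(w)+C_1$ on the vertices of the path.

As $w(y)\in[K,K]$, the same bound holds on all $\langle w(y)\rangle$-translates of the path. Together they form a bi-infinite path joining the two points of $w(\ell)$. By Lemmas \ref{barrier} and \ref{translates}, for each $\epsilon$ it contains a vertex whose class is within $C_0$ of $[k_\epsilon]$. Hence
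$$u(k_\epsilon)\le D_u(w)+C_0+C_1\qquad\text{for all }u\in\CU\text{ and all }\epsilon.$$
The $v_i$ with $i\geq1$ are nonzero integer vectors, so some coordinate $u$ has $\sum_{i\ge1}|u(v_i)|\ge m(w)/n$. This sum equals $\max_\epsilon u(k_\epsilon)+\max_\epsilon(-u)(k_\epsilon)$. It follows that
$$\max_{u\in\CU}D_u(w)\ge\frac{c_1}{2n}|w|-C_2.$$
Apply this to $w^l$, use $|w^l|\ge l\|w\|$, divide by $l$, and let $l$ tend to infinity. \qed

\section{Proofs of Theorems \ref{theorem1} and \ref{theorem2}}\label{final}

We first combine the two estimates.

\begin{prop}\label{prop3}
If $\Gamma\le\Out(\pi)$ contains a ping-pong pair, then $\rho_{K_j}(\Gamma)$ is not virtually solvable for all large $j$. Moreover, $\Gamma$ has non virtually solvable image in a finite dimensional representation of $\Out(\pi)$.
\end{prop}

\begin{proof}
The map $H_1(K_{j+1},\BC)\to H_1(K_j,\BC)$ is equivariant and onto, so it is enough to find one $j$. Suppose there is none, and take $K$, $\Delta$, $\CU$ and $c$ from Proposition \ref{prop2}. The $p$-series of $K$ is a tail of that of $\pi$, so Proposition \ref{prop1} applies. It gives
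$$c^2\,\BE\|w_k\|^2\le\sum_{u\in\CU}\BE\big[(\oD_u(w_k)^+)^2\big]=O(k).$$
On the other hand $\BE|w_k|\ge k/2$. Given its length, $w_k$ is uniformly distributed on a sphere, so cyclic reduction cancels at least $i$ pairs of letters with probability at most $3^{-i}$. Thus $\BE\|w_k\|\ge k/2-1$, a contradiction.

For the last assertion, fix $K=K_j$ with $\rho_K(\Gamma)$ not virtually solvable. Let $Z$ be the algebra of endomorphisms of $H_1(K,\BC)$ that commute with the deck group $\pi/K$. Conjugation by $\rho_K$ gives a representation of $\Aut(\pi)$ on $Z$, which factors through $\Out(\pi)$. The finite index subgroup of $\wt\Gamma$ that acts trivially on $\pi/K$ is mapped by $\rho_K$ into $Z^\times$. The kernel of the conjugation action of $Z^\times$ on $Z$ is abelian. So the image of $\Gamma$ in $\GL(Z)$ is not virtually solvable.
\end{proof}

\subsection{Proof of Theorem \ref{theorem1}}
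We show that the image of $\Gamma$ in $\Out(\pi)$ contains a ping-pong pair. We use the structure theory of subgroups of $\Mod(\Sigma)$ \cite{Iv,McC}. A finite index subgroup of $\Gamma$ preserves each piece of the complement of its canonical reduction system. Its restriction to a piece is virtually cyclic or contains two independent pseudo-Anosov elements, and the common kernel of the restrictions is abelian. Since $\Gamma$ is not virtually solvable, there are a subsurface $\Sigma_0$ and $f,g\in\Gamma$ that restrict to independent pseudo-Anosov elements of $\Sigma_0$.

Treat punctures as boundary components, and choose a hyperbolic metric in which $\Sigma$ and $\Sigma_0$ have geodesic boundary. Then $\partial\pi$ is a closed subset of the circle, and $\wt\Gamma$ preserves its cyclic order. The attracting geodesic laminations $\Lambda_s$, for $s\in\{f^{\pm1},g^{\pm1}\}$, are distinct and minimal, and each fills $\Sigma_0$.

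After passing to a power, the pseudo-Anosov map $f|_{\Sigma_0}$ has a regular interior fixed point at which it fixes all four prongs. Let $\alpha_f$ be the automorphism given by a lift of $f$ that fixes a point above it. Let $\Omega\subset\partial\pi$ be the limit set of the component of the preimage of $\Sigma_0$ through that point. By Nielsen--Thurston theory \cite{CB,HT}, $\alpha_f$ has exactly four fixed points in $\Omega$. They are the ends of a leaf $\ell_f$ of $\Lambda_f$, which attract, and the ends of a leaf $\ell_{f^{-1}}$ of $\Lambda_{f^{-1}}$, which repel. These two leaves cross, and $\Omega$ accumulates on each of the four points from both sides.

Since $\alpha_f$ preserves the cyclic order, on each side of $\ell_{f^{-1}}$ all points of $\partial\pi$ converge, locally uniformly, to the end of $\ell_f$ on that side. So $\alpha_f$ contracts to $\ell_f$, and its basin contains every line that crosses $\ell_{f^{-1}}$. Put $\alpha_{f^{-1}}=\alpha_f^{-1}$, and treat $g$ in the same way.

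If $t\ne s^{-1}$, then $\Lambda_t$ and $\Lambda_{s^{-1}}$ intersect transversely. Every half leaf is dense in its lamination, so infinitely many translates of $\ell_t$ cross $\ell_{s^{-1}}$. This gives both (i) and (ii) of Definition \ref{pp}, and Proposition \ref{prop3} completes the proof. \qed

\subsection{Ping-pong pairs in $\Out(F_n)$}\label{freesec}
Let $\mathcal B$ be the quotient of the space of lines by $F_n$. A subgroup \emph{carries} a line if both points of the line lie in the boundary of a conjugate of the subgroup. We need the following facts.

\begin{enumerate}
\item[(a)] Each $\phi\in\Out(F_n)$ has a finite set $\CL(\phi)$ of attracting laminations. It is unchanged by positive powers, and is nonempty exactly when $\phi$ grows exponentially. Each $\Lambda\in\CL(\phi)$ is the closure in $\mathcal B$ of a birecurrent \emph{generic} leaf. Each $\Lambda^+\in\CL(\phi)$ has a dual $\Lambda^-\in\CL(\phi^{-1})$ with the same free factor support \cite[Sections 3.1, 3.2]{BFH}. Moreover $|\CL(\phi)|\le n$ \cite{Lev}.

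\item[(b)] For each attracting lamination $\Lambda$ there is a homomorphism $\PF_\Lambda\colon\mathrm{Stab}(\Lambda)\to\BZ$ such that $\PF_\Lambda(\psi)\ne0$ exactly when $\Lambda\in\CL(\psi)\cup\CL(\psi^{-1})$ \cite[Corollary 3.3.1]{BFH}.

\item[(c)] If $\Lambda\in\CL(\phi)$, then a positive power of $\phi$ is represented by an automorphism that contracts to a generic leaf of $\Lambda$. This is the construction in the proof of \cite[Lemma 3.1.9]{BFH}. The leaf is obtained by iterating a relative train track map at a fixed point inside an edge of the stratum $H_r$ of $\Lambda$. The map multiplies $H_r$-length along the leaf by a factor greater than $1$, while cancellation is bounded.

\item[(d)] If $\Lambda'\subsetneq\Lambda$ are attracting laminations, possibly of different elements, then the free factor support of $\Lambda'$ has smaller rank than that of $\Lambda$. Indeed, a leaf of $\Lambda$ that is not dense in $\Lambda$ lies in the filtration element below $H_r$ \cite[Lemma 3.1.15]{BFH}, and that subgraph does not carry $\Lambda$.

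\item[(e)] Suppose that $\phi^{\pm1}$ are rotationless, as holds after passing to a power \cite{FH}, and let $\Lambda^\pm$ be a dual pair. There is a finite set $\CA$ of conjugacy classes of finitely generated subgroups, the \emph{nonattracting system}, with two properties \cite[Theorems F and H, Corollary III.2.17]{HM}. First, the conjugacy classes carried by $\CA$ are exactly those not weakly attracted to $\Lambda^+$ under $\phi$, and also exactly those not weakly attracted to $\Lambda^-$ under $\phi^{-1}$. Second, given neighborhoods $V^\pm\subset\mathcal B$ of generic leaves of $\Lambda^\pm$, there is $m\ge1$ such that every line $\ell$ lies in $V^-$, or has $\phi^m(\ell)\in V^+$, or is carried by $\CA$.
\end{enumerate}

\begin{lemma}\label{orbits}
If $\Gamma$ satisfies condition (3) of Theorem \ref{theorem2}, then some $\phi\in\Gamma$ has a dual pair $\Lambda^\pm$ such that both laminations have infinite $\Gamma$-orbit.
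\end{lemma}

\begin{proof}
Let $\CL_0$ be the set of attracting laminations of elements of $\Gamma$ that have finite orbit. Take distinct $\Lambda_1,\dots,\Lambda_m\in\CL_0$. Their common stabilizer has finite index in $\Gamma$, so each $\PF_{\Lambda_i}$ is nonzero on it. A subgroup of $\BZ^m$ that lies in no coordinate hyperplane does not lie in their union. So some $\psi$ has $\PF_{\Lambda_i}(\psi)\ne0$ for all $i$, and $m\le2n$ by (a) and (b).

Thus $\CL_0$ is finite, and its pointwise stabilizer $\Gamma_0$ has finite index. Let $\phi\in[\Gamma_0,\Gamma_0]$ grow exponentially. Then $\PF_\Lambda(\phi)=0$ for all $\Lambda\in\CL_0$, so no lamination of $\phi^{\pm1}$ belongs to $\CL_0$.
\end{proof}

\begin{lemma}\label{freepp}
If $\Gamma$ satisfies condition (3) of Theorem \ref{theorem2}, then it contains a ping-pong pair.
\end{lemma}

\begin{proof}
Take $\phi$ and $\Lambda^\pm$ from Lemma \ref{orbits}. After passing to a power, $\phi^{\pm1}$ are rotationless and are represented by automorphisms that contract to generic leaves $\ell^\pm$. Let $\CA$ be the nonattracting system. It carries neither $\ell^+$ nor $\ell^-$. Otherwise the axis of an element of one of its subgroups would lie in the corresponding basin, contrary to (e).

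If a group acts with infinite orbits, any finite set can be moved off any other finite set \cite{Neu}. So there are $\psi_1,\psi_2,\ldots\in\wt\Gamma$ such that the pairs $\{\psi_i\Lambda^+,\psi_i\Lambda^-\}$ are pairwise disjoint. We claim that for some $i\ne j$, the system $\psi_i\CA$ carries neither of $\psi_j\ell^\pm$, and $\psi_j\CA$ carries neither of $\psi_i\ell^\pm$.

By the theorems of M.~Hall \cite{Hall} and Kurosh, there is a characteristic subgroup $H\le F_n$ of finite index that meets every subgroup in $\CA$ in a free factor of $H$. These factors fall into finitely many $H$-conjugacy classes $B_1,\dots,B_M$. A line is carried by $\psi_i\CA$ exactly when, as a line of $H$, it is carried by some $\psi_iB_l$.

Suppose the claim fails. By Ramsey's theorem, for any $N$ we can select and reorder $N$ of the $\psi_i$ so that, for one $B=B_l$ and one $\ell\in\{\ell^+,\ell^-\}$, the factor $\psi_iB$ carries $\psi_j\ell$ in $H$ whenever $i<j$. However, $\psi_jB$ does not carry $\psi_j\ell$. The meet $\mathcal F_j$ of the free factor systems $\psi_1B,\dots,\psi_jB$ of $H$ carries exactly the lines carried by all of them \cite[Section 2.6]{BFH}. So $\mathcal F_{j-1}$ carries $\psi_j\ell$ and $\mathcal F_j$ does not. This gives a strictly decreasing chain of $N$ free factor systems of $H$. The length of such a chain is at most twice the rank of $H$, and the claim follows.

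For these $i,j$ put $f=\psi_i\phi\psi_i^{-1}$ and $g=\psi_j\phi\psi_j^{-1}$, with the correspondingly transported automorphisms $\alpha_s$, leaves $\ell_s$ and laminations $\Lambda_s$. Condition (ii) of Definition \ref{pp} holds because $\ell_f$ is recurrent. Condition (i) is trivial for $t=s$.

Suppose that $t\ne s^{\pm1}$. The laminations $\Lambda_t$ and $\Lambda_{s^{-1}}$ are distinct and their supports have equal rank, so $\Lambda_{s^{-1}}\not\subset\Lambda_t$ by (d). Hence $\ell_{s^{-1}}$ has a neighborhood $V^-\subset\mathcal B$ that does not contain $\ell_t$. Let $V^+$ be the image in $\mathcal B$ of the basin of $\alpha_s$. By the claim and (e), there are $m\geq 1$ and $x\in F_n$ such that $x\,\alpha_s^m(\ell_t)$ lies in that basin. Then so does the translate $\alpha_s^{-m}(x)\,\ell_t$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem2}}
Lemma \ref{freepp} and Proposition \ref{prop3} show that (3) implies (1) and the final assertion. Clearly (1) implies (2).

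Suppose that (3) fails, so that $[\Gamma_0,\Gamma_0]$ consists of polynomially growing elements for some $\Gamma_0$ of finite index. Let $K$ be characteristic of finite index. Let $G$ be the finite index subgroup of $\wt\Gamma_0$ that acts trivially on $H_1(K,\BZ/3\BZ)$.

If $\alpha\in[G,G]$ and $k\in K$, then $\alpha^m(k)$ is conjugate in $F_n$ to an element whose length is polynomially bounded in $m$. Conjugation acts on $H_1(K,\BZ)$ through a finite group, so $[\alpha^m(k)]$ grows at most polynomially. By Kronecker's theorem, the eigenvalues of the integer matrix $\rho_K(\alpha)$ are roots of unity. This matrix is trivial modulo $3$, so it is unipotent. By Kolchin's theorem $\rho_K([G,G])$ is nilpotent. Hence $\rho_K(\Gamma)$ is virtually solvable, and (2) fails. \qed

\end{document}
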